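\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\cD}{{\cal D}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{A SHARP HILLAS BOUND FOR ARBITRARY FLOWS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I turn the Hillas estimate of the maximum cosmic ray energy into an inequality
for solutions of the diffusion-convection equation. The flow may be
three-dimensional and time-dependent, with any number of shocks. If diffusion
is nowhere slower than a given fraction of the Bohm rate, the number of
particles produced above the energy $E$ is at most a constant times
$E^{3/2}\exp(-E/E_H)$. I find the best value of $E_H$, and flows which attain
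the bound. The same method gives flow-independent cut-offs due to finite age
and to radiative losses.
\end{abstract}

\section{INTRODUCTION}

The purpose of this paper is to prove the basic limit on the energy of cosmic
ray accelerators and to find its exact form. In the lectures of Tkachev
\cite{Tkachev}, the case for new physics or extreme astrophysics at the highest
energies rests on three puzzles. One of them, the apparent absence of a cut-off
in the spectrum, has since disappeared \cite{HiRes,Auger}. The question of
what can accelerate particles to $10^{20}$ eV remains open. It is discussed in
Ref.~\cite{Tkachev} by means of the estimate $E_{\rm max}=ZeBL$, which says that
the gyro-radius must fit into a source of size $L$. This is the result which I
improve.

The estimate, and its stronger version with an additional factor
$\beta$ (the flow speed in units of $c$), are due to Hillas \cite{Hillas}.
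Related estimates account for the age of the source \cite{LC}, its power
\cite{Lovelace}, and radiative losses \cite{Aharonian,Ptitsyna}. All are
obtained by comparing characteristic lengths or times, for reviews see
\cite{Drury12,MT}, and they are still used in this form \cite{TM}. The review
\cite{MT} stresses that the Hillas energy is only a characteristic value, and
adopts its role as a cut-off as a working expectation. The shape of the cut-off
has been calculated for particular flows, among them plane shocks
\cite{Drury83,Caprioli,Reville,ZA}, spherical accretion \cite{CL,SB} and
recollimation shocks \cite{Peretti}. Such solutions leave open whether another
geometry, many shocks \cite{Parizot}, or well-timed compressions could do much
better. I know of no earlier bound which covers all flows.

I derive such a bound within the standard transport theory for
non-relativistic flows. If diffusion is at least $\xi$ times the Bohm value in
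the field $B$, the number of particles produced above the energy $E$ obeys
\be
N(E)\le {\rm const}\cdot E^{3/2}\,\e^{-E/E_H}\;,\qquad
E_H=\frac{\beta}{\xi}\,ZeB\,\ell\; ,
\label{intro}
\ee
with an explicit constant. Here $\ell=R$ for a convex source whose largest
inscribed ball has radius $R$, and $\ell=0.545\,R$ for a source of any shape
with volume $4\pi R^3/3$. Neither value can be lowered, and neither can the
power $3/2$.

The tools come from other fields. Energy inequalities give the necessary
conditions for dynamo action \cite{Backus}. A differential inequality for the
energy stored beyond a cross-section is Toupin's way of proving the Saint-Venant
principle \cite{Toupin}; here momentum plays the role of distance. The
geometric inequality which I need is, in one dimension, that of Opial
\cite{Opial}. Its proof below uses the familiar vector field method for Hardy
inequalities and symmetrization, which was applied to operators with drift in
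Refs.~\cite{ATL,HNR}.

The paper is arranged as follows. Section~\ref{sec:basics} states the
assumptions. In Section~\ref{sec:general}, I derive one general inequality. In
Section~\ref{sec:limits}, it is applied to the limits set by size and age, and
the method is extended to losses. Section~\ref{sec:best} exhibits the flows
which attain the bounds.

\section{BASICS OF COSMIC RAY TRANSPORT}
\label{sec:basics}

\subsection{Units and scales}

I use Gaussian units and consider ultra-relativistic particles, $E=cp$, of
charge $Ze$. The gyro-radius is $r_g=E/ZeB$ and the Bohm diffusion coefficient
is $cr_g/3$. For $B=1\,\mu$G and $R=1$ Mpc one has
$eBR=9.25\times10^{20}$ eV.

\subsection{Transport equation}

The isotropic part $f(\bx,p,t)\ge0$ of the phase-space density obeys
\cite{Parker,Skilling}
\be
\partial_t f+\bu\cdot\nabla f=\nabla\cdot(D\nabla f)
+\frac13(\nabla\cdot\bu)\,p\,\partial_pf
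+\frac1{p^2}\,\partial_p\!\left(p^2D_{pp}\,\partial_pf\right)-\nu f\; .
\label{transport}
\ee
Here $\bu(\bx,t)$ is the flow velocity, $D$ is the diffusion tensor, whose
antisymmetric part describes drifts, $D_{pp}$ is the momentum diffusion
coefficient, and $\nu\ge0$ is the rate of catastrophic losses. The last three
may depend on $\bx$, $p$ and $t$. Continuous energy losses are added in
Section~\ref{sec:losses}.

The source operates for $0<t<T$ and occupies a bounded region $\Omega$ of
volume $|\Omega|$. Particles escape freely at the boundary, where $f=0$. A slab
or a cylinder is treated as periodic along its infinite directions, and
$|\Omega|$ is then the volume of one cell. Injection and the initial particles
are confined to $p\le p_0$. We use Eq.~(\ref{transport}) only at $p>p_0$, so
the mechanism of injection is irrelevant. Steady solutions are admitted as
well.

Shocks are allowed: $\nabla\cdot\bu$ may contain $\delta$-functions, across
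which $f$ is continuous. I consider solutions which are regular enough for
integration by parts, and for which the fluxes through momentum space defined
below fall faster than any power as $p\to\infty$. The last condition excludes
particles arriving from infinite momentum and says nothing about the position
of the cut-off.

\paragraph{Assumptions.} Only three properties of the coefficients are needed.

1. {\it Compression is bounded.} There is a field $\bw(\bx,t)$ with
\be
\nabla\cdot\bw=\nabla\cdot\bu\;,\qquad |\bw|\le U\; .
\label{H1}
\ee
One can always take $\bw=\bu$. One may also subtract any divergence-free
motion, such as translation or rotation. For a plane shock with speeds
$u_1>u_2$ this gives $U=(u_1-u_2)/2$.

2. {\it Diffusion is not too slow.} All eigenvalues of the symmetric part of
$D$ are at least
\be
\kappa(p)=\xi\,\frac{cE}{3ZeB}\; ,
\label{H2}
\ee
where $B$ is the maximum field strength and $\xi>0$ is a constant. The Bohm
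limit is $\xi=1$. There is no upper bound on $D$, and drifts are unrestricted.

3. {\it Momentum diffusion is bounded.} For some constant $V$,
\be
0\le D_{pp}\le \frac{p^2V^2}{9\kappa}\; .
\label{H3}
\ee
For scattering on Alfv\'en waves, $V$ is the Alfv\'en speed \cite{Skilling}.

The two speeds will enter through the combination
\be
W\equiv\beta c=\frac12\left(U+\sqrt{U^2+4V^2}\right),\qquad
\frac UW+\frac{V^2}{W^2}=1\; .
\label{W}
\ee
Note that $U^2+V^2\le W^2$, and that $W=U$ if $V=0$. Since the coefficients are
otherwise arbitrary, they may be generated by the cosmic rays themselves.
Shock modification and field amplification are therefore covered whenever
Eqs.~(\ref{H1})--(\ref{H3}) hold.

\section{THE CUT-OFF IN AN ARBITRARY FLOW}
\label{sec:general}

\subsection{Flux of $f^2$ through momentum space}

Let us fix a number $\gamma\ge0$ (for steady solutions, $\gamma=0$) and write
\be
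\av{F}=\int_0^T dt\;\e^{-2\gamma t}\int_\Omega F\,d^3x\; .
\ee
We multiply Eq.~(\ref{transport}) by $2p^2f$ and take this average. The two
terms containing $\bu$, brought to the right-hand side, form a total
derivative:
\be
-p^2\av{\bu\cdot\nabla f^2}+\frac{p^3}{3}\,\partial_p\av{(\nabla\cdot\bu)f^2}
=\frac{d}{dp}\left[\frac{p^3}{3}\av{(\nabla\cdot\bu)f^2}\right]
=-\frac{d}{dp}\left[\frac{2p^3}{3}\av{f\,\bw\cdot\nabla f}\right].
\ee
This expresses Liouville's theorem. The flow carries $f^2$ from one momentum to
another but does not create it. The total flux of $f^2$ through the momentum
$p$ is
\be
\Phi(p)=\frac23\,p^3\av{f\,\bw\cdot\nabla f}-2p^2\av{D_{pp}\,f\,\partial_pf}\; ,
\label{Phi}
\ee
and integration by parts in the remaining terms gives
\be
-\frac{d\Phi}{dp}=2p^2\av{\nabla f\cdot D\nabla f+D_{pp}(\partial_pf)^2
+(\gamma+\nu)f^2}+p^2\e^{-2\gamma T}\int_\Omega f^2\big|_{t=T}\,d^3x\; .
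\label{balance}
\ee
The last term is absent for steady solutions. The drifts drop out of
$\nabla f\cdot D\nabla f$, and Eq.~(\ref{H2}) yields
\be
-\frac{d\Phi}{dp}\ge2p^2\,\cD\;,\qquad
\cD(p)\equiv\av{\kappa|\nabla f|^2+D_{pp}(\partial_pf)^2+\gamma f^2}\; .
\label{diss}
\ee
Thus $\Phi$ decreases. It vanishes at infinity, so $\Phi\ge0$.

\paragraph{Geometric input.} The flux $\Phi$ cannot be large unless $f$ has
gradients, and these are dissipated. To quantify this, put $m^2=\gamma/\kappa$,
and let $\sigma\ge0$ be a number such that
\be
\int_\Omega\left(|\nabla g|^2+m^2g^2\right)\;\ge\;
\max\left\{2\sigma\int_\Omega|g|\,|\nabla g|\;,\;\;\sigma^2\int_\Omega g^2\right\}
\label{geom}
\ee
for all functions $g$ vanishing on the boundary. We shall find $\sigma$ in
Section~\ref{sec:length}. Define
\be
s(p)=\frac{3\kappa\sigma}{W}\; .
\label{s}
\ee
Using $2sf|\partial_pf|/p\le s^2f^2/p^2+(\partial_pf)^2$ and
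Eqs.~(\ref{H1}), (\ref{H3}), we get
\be
s\,\Phi\le p^3\av{\kappa\left[\frac UW\,2\sigma f|\nabla f|
+\frac{V^2}{W^2}\,\sigma^2f^2\right]+D_{pp}(\partial_pf)^2}\le p^3\,\cD\; .
\ee
In the last step Eq.~(\ref{geom}) was applied at each instant, together with
Eq.~(\ref{W}). Comparison with Eq.~(\ref{diss}) gives
$p\,d\Phi/dp\le-2s\Phi$, or
\be
\Phi(p)\le\Phi(p_1)\,\exp\left(-2\int_{p_1}^p s(q)\,\frac{dq}{q}\right),
\qquad p\ge p_1>p_0\; .
\label{decay}
\ee
All details of the flow have disappeared from the exponent.

\subsection{Number of accelerated particles}

We now relate both sides of Eq.~(\ref{decay}) to physical quantities. In both
cases we use the pointwise Cauchy--Schwarz inequality
\be
\frac U3\,|\nabla f|+\frac{D_{pp}}{p}\,|\partial_pf|\;\le\;
\frac{W}{3\sqrt\kappa}
\left[\kappa|\nabla f|^2+D_{pp}(\partial_pf)^2\right]^{1/2}.
\label{CS}
\ee

\paragraph{Normalization.} Equation~(\ref{transport}) is linear, so its solution
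has to be normalized somewhere. The energy density of cosmic rays per unit
$\ln p$ is $4\pi cp^4f$. Choose $p_1>2p_0$, and let $\varepsilon$ be an upper
bound, for $p_1/2\le p\le p_1$, on the r.m.s.\ value of this quantity over the
volume and the lifetime of the source. In this band
$\av{f^2}\le T|\Omega|\varepsilon^2/(4\pi cp^4)^2$.

Equations (\ref{Phi}), (\ref{CS}) and (\ref{diss}) give
\be
\Phi^2\le\frac{4p^6W^2}{9\kappa}\av{f^2}\cD
\le-\frac{2p^4W^2}{9\kappa}\av{f^2}\frac{d\Phi}{dp}\; .
\ee
If $\Phi(p_1)>0$, this is a lower bound on $d(1/\Phi)/dp$ throughout the band.
We integrate it with $\kappa=\kappa_1p/p_1$, where $\kappa_1=\kappa(p_1)$, and
find
\be
\Phi(p_1)\le\frac{256}{189}\;
\frac{W^2\,T|\Omega|\,\varepsilon^2}{(4\pi c)^2\,\kappa_1\,p_1^5}\; .
\label{Phi1}
\ee

\paragraph{Output of the source.} The net number of particles carried upward
through the momentum $p$ is
\be
N(p)=4\pi\int_0^Tdt\int_\Omega
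\left[\frac{p^3}{3}\,\bw\cdot\nabla f-p^2D_{pp}\,\partial_pf\right]d^3x\; .
\label{N}
\ee
Integrating Eq.~(\ref{transport}) over $\bx$, $t$ and momenta above $p$, we see
that $N(p)$ counts the particles which have escaped, have been destroyed, or
remain inside at $t=T$, with momentum above $p$. (For a steady solution only
the first two classes are counted.) Therefore $N(p)$ is non-negative and
non-increasing. By Eq.~(\ref{CS}),
\be
N(q)^2\le\frac{(4\pi q^3W)^2}{9\kappa(q)}\;T|\Omega|\,\e^{2\gamma T}\,\cD(q)\; .
\ee
Let $y=p/p_1\ge2$. We insert this lower bound on $\cD$ into Eq.~(\ref{diss})
and integrate over $p-p_1<q<p$. Both $N(q)$ and $\kappa(q)/q^4$ are smallest at
$q=p$, hence
\be
N(p)^2\le\frac{(4\pi W)^2\,p_1^3\,y^3}{18\,\kappa_1}\;
T|\Omega|\,\e^{2\gamma T}\,\Phi(p-p_1)\; .
\ee
It remains to use Eqs.~(\ref{decay}) and (\ref{Phi1}), and to note that
$\sqrt{256/(189\cdot18)}<0.275$. We arrive at the general statement:
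\begin{itemize}
\item[{[\bf A1]}] {\it Under the assumptions (\ref{H1})--(\ref{H3}), for any
$\gamma\ge0$, $p_1>2p_0$ and $y=p/p_1\ge2$,}
\be
N(p)\le0.275\;\frac{\varepsilon|\Omega|}{cp_1}\;\frac{W^2T}{\kappa_1}\;
y^{3/2}\,\exp\left(\gamma T-\int_{p_1}^{p-p_1}s(q)\,\frac{dq}{q}\right).
\label{master}
\ee
\end{itemize}

\section{SIZE, AGE AND LOSSES}
\label{sec:limits}

\subsection{Hillas length}
\label{sec:length}

We have to establish Eq.~(\ref{geom}). By density, and since $g$ may be
replaced by $|g|$, it suffices to consider non-negative Lipschitz functions of
compact support in $\Omega$. For any function $b(\bx)\ge0$,
\be
\min\left\{|\nabla g|^2-2\sigma g|\nabla g|\;,\;\;|\nabla g|^2-\sigma^2g^2\right\}
\;\ge\;2b\,g|\nabla g|-(\sigma+b)^2g^2\; .
\ee
Indeed, the two differences are $[\,|\nabla g|-(\sigma+b)g\,]^2$ and
$(|\nabla g|-bg)^2+2\sigma bg^2$. So it is enough to find $b\ge0$, possibly
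depending on $g$, for which
\be
\int_\Omega\left(2b\,g|\nabla g|+m^2g^2\right)\ge\int_\Omega(\sigma+b)^2g^2\; .
\label{suff}
\ee

1. {\it Any region.} The choice $b=0$ shows that $\sigma=m$ is always allowed.

2. {\it Convex region.} Let $d(\bx)$ be the distance to the boundary. Its
maximum $R$ is the radius of the largest inscribed ball. Take
\be
\sigma=m\coth mR\;,\qquad b=m\coth md-\sigma\ge0\; ,
\label{convex}
\ee
which for $m=0$ means $\sigma=1/R$ and $b=1/d-1/R$. The derivative of $b$ with
respect to $d$ is $b'=m^2-(\sigma+b)^2$. The function $d$ is concave, so that
$-\Delta d\ge0$ as a distribution, and $|\nabla d|=1$ almost everywhere.
Therefore
\be
0\le\int_\Omega\nabla d\cdot\nabla(bg^2)
\le\int_\Omega\left(b'g^2+2b\,g|\nabla g|\right),
\ee
which is Eq.~(\ref{suff}).

3. {\it Given volume or cross-section.} Put $m=0$. Consider a region in $n=2$ or
$3$ dimensions whose volume does not exceed that of a ball of radius $R$. Let
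$j_{n-2}$ be the first positive zero of the Bessel function $J_{n-2}$, and
\be
\sigma=\frac{j_{n-2}^2}{4(n-1)R}\;,\qquad
h(r)=r^{1-n/2}J_{n-2}\!\left(j_{n-2}\sqrt{r/R}\right).
\label{h}
\ee
The function $h$ is regular and positive for $0\le r<R$, vanishes at $R$, and
obeys
\be
r\Delta h\equiv rh''+(n-1)h'=-(n-1)\,\sigma h\; .
\label{heq}
\ee
It follows that $b_0(r)=-h'/h-\sigma$ satisfies
\be
b_0(0)=0\;,\qquad\left(r^{n-1}b_0\right)'=r^{n-1}(\sigma+b_0)^2\; ,
\label{riccati}
\ee
and in particular $b_0\ge0$.

Let $r_\lambda<R$ be the radius of the ball with the same volume as the set
$\{g>\lambda\}$. We put $b=b_0(r_\lambda)$ on the level $g=\lambda$, except on
levels of non-zero volume, where we put $b=0$. By the isoperimetric inequality,
the area $P_\lambda$ of the boundary of $\{g>\lambda\}$ is at least the area of
the sphere of radius $r_\lambda$. Together with Eq.~(\ref{riccati}) this gives
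\be
b_0(r_\lambda)\,P_\lambda\;\ge\;\int_{r<r_\lambda}(\sigma+b_0)^2\,d^nx
\;\ge\;\int_{g>\lambda}(\sigma+b)^2\,d^nx\; .
\ee
The second step compares equal volumes between corresponding levels. Now
multiply by $2\lambda$ and integrate over $\lambda>0$. By the co-area formula the
left-hand side becomes $\int2bg|\nabla g|$, and the right-hand side becomes
$\int(\sigma+b)^2g^2$. This proves Eq.~(\ref{suff}).

The case $n=2$ applies to a three-dimensional region, such as a jet, whose
cross-sections perpendicular to some axis have area at most $\pi R^2$. We
construct $b$ in each cross-section and use the fact that $|\nabla g|$ is not
smaller than its component in the plane.

4. {\it Wind.} Suppose that $B$ in Eq.~(\ref{H2}) is replaced by $Br_0/r$, so
that $\kappa$ in Eqs.~(\ref{H2}), (\ref{H3}) becomes $\kappa r/r_0$, and put
$\gamma=0$. The derivation of Section~\ref{sec:general} is unchanged if we weight
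$|\nabla g|^2$ in Eq.~(\ref{geom}) with $r/r_0$ and $g^2$ with $r_0/r$. The
volume element in $|\Omega|$ and in the r.m.s.\ value $\varepsilon$ also acquires
the weight $r_0/r$. Since $\nabla\cdot\hat{\bf r}=2/r$,
\be
\int\frac{g^2}{r}\le\int g|\nabla g|
\le\left(\int\frac{g^2}{r}\right)^{1/2}\left(\int r|\nabla g|^2\right)^{1/2}.
\ee
Hence both $\int g^2/r$ and $\int g|\nabla g|$ are at most $\int r|\nabla g|^2$.
We can therefore take $\sigma=1/(2r_0)$, however large the region is.

I call $\ell=1/\sigma$, taken at $m=0$, the Hillas length. With $j_0=2.4048$ and
$j_1=3.8317$ the results are as follows.
\begin{center}
Hillas length
\vskip0.2cm
\begin{tabular}{|l|l|l|}\hline
Source & $\ell$ & Flow attaining the bound\\\hline
Convex, inscribed radius $R$ & $R$ & Plane shock in a slab\\
Cross-section $\le\pi R^2$ & $4R/j_0^2=0.692\,R$ & Radial inflow in a cylinder\\
Volume $\le4\pi R^3/3$ & $8R/j_1^2=0.545\,R$ & Radial inflow in a ball\\
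Field $Br_0/r$, any size & $2r_0$ & Not considered here\\\hline
\end{tabular}
\end{center}

\subsection{Limit set by size}

For $\gamma=0$, Eqs.~(\ref{H2}) and (\ref{s}) give $s=E/E_H$, with $E_H$ as in
Eq.~(\ref{intro}). We choose $cp_1=E_H$ in Eq.~(\ref{master}). Then
$\kappa_1=W\ell/3$, and the integral in the exponent equals $y-2$. This proves
the main result:
\begin{itemize}
\item[{[\bf A2]}] {\it Let $E_H=\beta ZeB\ell/\xi>2cp_0$, with $\ell$ from the
table, and let $\varepsilon$ refer to the band $E_H/2\le E\le E_H$. For any flow,
any operating time and all $E\ge2E_H$,}
\be
\frac{N(E)}{T}\le6.1\;\frac{\varepsilon\,W|\Omega|}{\ell\,E_H}
\left(\frac{E}{E_H}\right)^{3/2}\e^{-E/E_H}\; .
\label{hillas}
\ee
\end{itemize}
The factor $\varepsilon W|\Omega|/\ell$ is the cosmic ray energy near $E_H$
divided by the flow crossing time. No arrangement of shocks and compressions
can add a power-law or stretched exponential tail to the spectrum.

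\paragraph{Numbers.} For a source of any shape with volume $4\pi R^3/3$,
\be
E_H=1.68\times10^{18}\ {\rm eV}\;\;\frac Z\xi\;\;
\frac{W}{10^3\ {\rm km\,s^{-1}}}\;\;\frac{B}{1\,\mu{\rm G}}\;\;
\frac{R}{1\ {\rm Mpc}}\; .
\ee
As an illustration take protons, $\xi=1$, $R=2$ Mpc, $B=1\,\mu$G and
$W=2000\ {\rm km\,s^{-1}}$. The gyro-radius criterion allows
$1.9\times10^{21}$ eV, while $E_H=6.7\times10^{18}$ eV. At $10^{20}$ eV the
right-hand side of Eq.~(\ref{hillas}) is about
$1.2\times10^{-4}\,\varepsilon W|\Omega|/\ell E_H$, whatever the internal motions
of the source are.

For a wind the size drops out. The magnetic power carried by the field $Br_0/r$
at the speed $W$ is $L_B=WB^2r_0^2/2$, and therefore
\be
L_B=\frac{\xi^2c}{8\beta}\left(\frac{E_H}{Ze}\right)^2
=4.2\times10^{42}\ {\rm erg\,s^{-1}}\;\;\frac{\xi^2}{\beta}
\left(\frac{E_H}{Z\cdot10^{19}\ {\rm eV}}\right)^2 .
\ee
This gives a precise meaning to the power requirement of Ref.~\cite{Lovelace}.

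\subsection{Limit set by age}

Now use $\sigma=m$, which holds for every region. Define $E_T=cp_T$ by
$\kappa(p_T)=W^2T/9$, and choose $p_1=p_T$. Then $s(q)=\sqrt{\gamma Tq/p_T}$, and
the exponent in Eq.~(\ref{master}) is
\be
\gamma T-2\sqrt{\gamma T}\left(\sqrt{y-1}-1\right).
\ee
Its minimum lies at $\sqrt{\gamma T}=\sqrt{y-1}-1$. We obtain a flow-independent
form of the Lagage--Cesarsky limit \cite{LC}:
\begin{itemize}
\item[{[\bf A3]}] {\it Let $E_T=\beta^2ZeB\,cT/(3\xi)>2cp_0$, and let
$\varepsilon$ refer to the band $E_T/2\le E\le E_T$. For any flow in a region of
any size, with no particles above $p_0$ at $t=0$, and for $y=E/E_T\ge2$,}
\be
N(E)\le2.5\;\frac{\varepsilon|\Omega|}{E_T}\;y^{3/2}
\exp\left[-\left(\sqrt{y-1}-1\right)^2\right].
\label{age}
\ee
\end{itemize}
In a convex source, Eq.~(\ref{master}) with $\sigma=m\coth mR$ interpolates
between [A2] and [A3].

\subsection{Limit set by losses}
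\label{sec:losses}

Continuous losses, $\dot p=-p/\tau$, add the term $p^{-2}\partial_p(p^3f/\tau)$
to the right-hand side of Eq.~(\ref{transport}). Suppose that everywhere
\be
\tau(\bx,p,t)\le\tau_0(p)\;,\qquad p\,\partial_p\tau^{-1}\le\alpha\,\tau^{-1}\; ,
\label{H4}
\ee
with a constant $\alpha\ge0$, and define
\be
A(p)=\frac{9\kappa}{W^2\tau_0}\;,\qquad k=\frac{5+\alpha}{2}\; .
\ee
We set $\gamma=0$. Cooling compresses phase space, and so produces $f^2$:
\be
2f\,\partial_p(p^3f/\tau)=\partial_p(p^3f^2/\tau)+f^2\,\partial_p(p^3/\tau)\; .
\ee
Accordingly, we add $-p^3\av{f^2/\tau}$ to the definition (\ref{Phi}) of $\Phi$,
and Eq.~(\ref{diss}) becomes
\be
-p\,\frac{d\Phi}{dp}\ge2p^3\,\cD-(3+\alpha)\,p^3\av{f^2/\tau}\; .
\ee
For any $s\ge0$, Eq.~(\ref{CS}) and $W^2/9\kappa\le1/(A\tau)$ give
\be
s\,\Phi\le p^3\,\cD+p^3\left(\frac{s^2}{A}-s\right)\av{f^2/\tau}\; .
\ee
Let $A\ge4k$ for all $p\ge p_1$. Then $s-s^2/A\ge k$ throughout the interval
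$2k\le s\le A-2k$. For any $s(p)$ in this interval the last two inequalities
combine into
\be
-\frac{d}{dp}\left(\e^{2S}\,\Phi\right)\ge2p^2\,\e^{2S}\av{f^2/\tau}\;,\qquad
S=\int_{p_1}^ps(q)\,\frac{dq}{q}\; .
\ee
We first take $s=\min(A-2k,M)$, with a constant $M\ge2k$. Then $\e^{2S}$ grows at
most as a power, and $\e^{2S}\Phi$ vanishes at infinity. Integrating from $p_1$
to infinity and letting $M\to\infty$, we find by monotone convergence:
\begin{itemize}
\item[{[\bf A4]}] {\it If Eq.~(\ref{H4}) holds and $A\ge4k$ for $p\ge p_1>p_0$,
then for any flow}
\be
2\int_{p_1}^\infty\av{f^2/\tau}\,
\exp\left(2\int_{p_1}^p\big[A(q)-2k\big]\frac{dq}{q}\right)p^2\,dp
\le\Phi(p_1)\; .
\label{loss}
\ee
\end{itemize}
For synchrotron or Thomson losses, $\alpha=1$ and we can write $A=2(p/p_L)^2$.
Equation~(\ref{loss}) then says that $f$ falls, in mean square and up to a
power, at least as fast as $\exp(-p^2/p_L^2)$.

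\section{THE BEST ACCELERATORS}
\label{sec:best}

Let us show that the exponents above cannot be improved. We take $V=0$, $\nu=0$
and isotropic diffusion, $D=\kappa(p)$. The flows below are of well-known types
\cite{Drury83,Caprioli,CL,SB}; what is new is that no other flow does better.

\paragraph{Plane shock.} Place a shock at $z=0$ in the slab $|z|<R$. The speed
is $u_1$ at $z<0$ and $u_2$ at $z>0$, with $u_1-u_2=2U$. Particles are injected
at the shock with momentum $p_0$. At $p>p_0$, the Laplace transform
$\hat f=\int_0^\infty\e^{-\gamma t}f\,dt$ on the two sides is
\be
\hat f=\hat f_0(p)\;\e^{u_iz/2\kappa}\;
\frac{\sinh\mu_i(R-|z|)}{\sinh\mu_iR}\;,\qquad
\mu_i^2=m^2+\frac{u_i^2}{4\kappa^2}\; .
\ee
The jump of $\kappa\,\partial_z\hat f$ at the shock must equal
$(2U/3)\,p\,d\hat f_0/dp$. This gives
\be
-\frac{d\ln\hat f_0}{d\ln p}=\frac32+\frac{3\kappa}{2U}\sum_{i=1,2}\mu_i\coth\mu_iR
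=\frac32+s(p)+\delta(p)\; ,
\ee
where $s$ is precisely the rate (\ref{s}) with $\sigma=m\coth mR$. The
derivative of $v\coth v$ with respect to $v^2$ lies between $0$ and $1/3$, so
\be
0\le\delta\le\frac{R\,(u_1^2+u_2^2)}{8U\kappa}\; .
\ee
The integral of $\delta$ over $\ln p$ converges at infinity, uniformly in
$\gamma$. By Eq.~(\ref{N}) the particle flux through $p$ is proportional to
$p^3f_0$. Its transform therefore lies between two constant multiples of
\be
p^{3/2}\exp\left(-\int_{p_0}^ps(q)\,\frac{dq}{q}\right).
\label{exact}
\ee
At $\gamma=0$ the same calculation describes the steady state. It reproduces the
energy dependence of Eq.~(\ref{hillas}) with $\ell=R$.

\paragraph{Finite age.} Let the particles be injected at $t=0$. Their flux through
$p$, regarded as a function of time, is then a non-negative distribution of
arrival times. Put $\gamma=\zeta p$. Since $\kappa\propto p$, the quantity
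\be
\Lambda(\zeta)=\frac1p\int_0^ps(q)\,\frac{dq}{q}
\ee
does not depend on $p$, and it is smooth and concave for $\zeta>0$. The
transform (\ref{exact}) behaves as $\exp[-p\Lambda(\zeta)+o(p)]$.

We now use the standard change of measure of large deviation theory \cite{DZ}.
Because $\Lambda$ is differentiable, the exponential Chebyshev inequality shows
that the arrival times, weighted with $\e^{-\zeta pt}$, concentrate at
$t=\Lambda'(\zeta)$ as $p\to\infty$. Removing the weight gives
\be
\ln N\ge-p\,[\Lambda(\zeta)-\zeta\Lambda'(\zeta)]-o(p)
\qquad{\rm whenever}\quad\Lambda'(\zeta)<T\; .
\ee
Letting $\zeta$ approach the maximum of $\Lambda-\zeta T$ from above, we find
\be
\ln N\ge-p\,\sup_{\zeta>0}\,[\Lambda(\zeta)-\zeta T]-o(p)\; .
\ee
The upper bound (\ref{master}), with $\gamma=\zeta p$ and the best $\zeta$, has
the same exponent. Thus the plane shock attains the bound to exponential order
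for every $R$ and $T$. In the limit $R/UT\to\infty$ the exponent becomes
$-E/E_T$.

\paragraph{Radial inflow.} Consider the steady flow $\bu=-U\hat{\bf r}$ in a
cylinder ($n=2$) or a ball ($n=3$) of radius $R$. It describes accretion at
constant speed, with $\nabla\cdot\bu=-(n-1)U/r$. The substitution
$f=\psi\,\e^{-Ur/2\kappa}$ brings Eq.~(\ref{transport}) to the form
\be
p\,\partial_p\psi=\frac{3\kappa}{(n-1)U}\;r\Delta\psi-\frac32\,\psi
-c_n\frac{Ur}{\kappa}\,\psi\;,\qquad c_n=\frac12+\frac{3}{4(n-1)}\; .
\label{inflow}
\ee
In the variable $\sqrt r$, the operator $4r\Delta$ is the radial Laplacian in
$2n-2$ dimensions. So Eq.~(\ref{inflow}) is a heat equation, with $\ln p$ as time,
and it obeys the maximum principle.

We choose the injection so that $\psi=h(r)$ at $p=p_0$, with $h$ from
Eq.~(\ref{h}). By Eq.~(\ref{heq}), the first term on the right-hand side acts on
$h$ as multiplication by $-s=-E/E_H$. Replacing $r$ in the last term by $0$ and
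by $R$, we obtain a supersolution and a subsolution. Therefore
\be
\e^{-c_nUR/\kappa(p_0)}\;\le\;
\frac{\psi(r,p)}{h(r)}\left(\frac{p}{p_0}\right)^{3/2}\e^{(E-cp_0)/E_H}\;\le\;1\; .
\ee
The escape rate above $p$ equals $(4\pi/3)(n-1)Up^3\int f\,d^3x/r$. It again lies
between two constant multiples of $E^{3/2}\e^{-E/E_H}$. The outcome of this
Section is:
\begin{itemize}
\item[{[\bf A5]}] {\it For each of the first three rows of the table there is a
flow which attains the bound (\ref{hillas}) at high energies, up to a factor
independent of $E$. These values of $\ell$ and the power $3/2$ are optimal. So is
the constant $1/3$ in $E_T$.}
\end{itemize}

\paragraph{Losses.} For a plane shock with the same $\kappa$ and $\tau$ on both
sides, Zirakashvili and Aharonian \cite{ZA} found the asymptotic solution
$f_0\propto p^{1/2}\exp(-p^2/p_L^2)$ (their Eq.~(19), in the present notation).
Its exponent is the one in [A4]. For the optimality of $p_L$ I rely on their
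asymptotic calculation; the bound itself does not depend on it.

\section{Conclusions}

Within diffusive transport theory the Hillas criterion is a theorem. Every
flow, however complicated, has a spectrum cut off at least as fast as
$E^{3/2}\exp(-E/E_H)$, and $E_H$ is fixed by the compression and wave speeds, the
slowest diffusion, and one length. For a given width, an ordinary plane shock
already gives the longest possible tail. For a given volume, spherical inflow
does. The limits set by age and by radiative losses hold for all flows as well.

The assumptions show what a source has to do in order to evade these bounds. It
may suppress diffusion across the field far below the Bohm value, as at nearly
perpendicular shocks \cite{Jokipii} or in flux tubes \cite{Bell19}. This means
small $\xi$, and [A5] shows that the factor $1/\xi$ cannot be removed. Or it may
lie outside the validity of Eq.~(\ref{transport}), as happens for relativistic
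flows, for acceleration by a parallel electric field, and for trapping between
magnetic mirrors \cite{Bell25}. The diffusion approximation also requires a mean
free path smaller than $\ell$, which even at the slowest allowed diffusion
restricts its physical use to $E\ll E_H/\beta$. I have not derived a kinetic
version of the bounds, which would be needed for relativistic jets.

\end{document}
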